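\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}{\sc Lemma}[section]
\newtheorem{Proposition}{\sc Proposition}[section]
\newtheorem{Corollary}{\sc Corollary}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\Bn}{\mathrm B_n(\mathbb D)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title[Weakly homogeneous operators]{Weakly homogeneous and transitive operators\\ in the Cowen-Douglas class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The power bounded operators in $\Bn$ that are similar to all their M\"obius transforms are classified up to similarity, for every $n$ and with no bound assumed on the similarities. They are the backward shifts with decreasing, doubling matrix weights. In particular, they are similar to contractions. No weaker growth condition can replace power boundedness, although the description of the Hermitian bundle holds without it. We also classify, up to unitary equivalence, all operators in $\Bn$ whose unitary M\"obius symmetries act transitively on the disc.
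\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be an operator with spectrum in the closed unit disc, and let $G_0$ be the M\"obius group of the disc $\D$. The operator is \emph{homogeneous} if $g(T)$ is unitarily equivalent to $T$ for all $g\in G_0$. It is \emph{weakly homogeneous} if each $g(T)$ is merely similar to $T$. We call it \emph{transitive} if the $g$ for which $g(T)$ is unitarily equivalent to $T$ act transitively on $\D$.

Kor\'anyi and Misra \cite{KM} classified the homogeneous operators in the Cowen-Douglas class $\Bn$. They showed that each is similar to a direct sum of homogeneous operators of rank one, and hence to a contraction if it is power bounded. The classification was extended to the ball in \cite{KM2}. The weakly homogeneous operators form a much larger class. Answering a question of Bagchi and Misra \cite{BM}, Ghara \cite{G} found M\"obius bounded ones that are not similar to any homogeneous operator. Operators with a flag structure are treated in \cite{G,JJK,JY}, and Hou and Jiang gave a sufficient condition for scalar weighted shifts (see \cite[Section 1]{JY}). Recently Ji and Yao \cite{JY} constructed strongly irreducible examples of every rank $n\ge2$. They describe the characterization of weakly homogeneous operators as an open problem.

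We solve this problem for the power bounded operators in $\Bn$. Such an operator is weakly homogeneous exactly when its adjoint is similar to multiplication by $z$ for a norm
\begin{equation}\label{reg}
\Big\|\sum_k v_kz^k\Big\|^2=\sum_k\langle W_kv_k,v_k\rangle,\qquad 0<W_{k+1}\le W_k\le CW_{2k}.
\end{equation}
The $n\times n$ matrices $W_k$ give a complete similarity invariant (Theorem \ref{main}). The corresponding statement for arbitrary weakly homogeneous operators is false, however slowly $\|T^k\|$ is allowed to grow (Proposition \ref{sharp}). Without power boundedness we describe the Hermitian bundle (Corollary \ref{twist}), but we do not classify the operators up to similarity.

The unitary classification of \cite{KM} is extended in Theorem \ref{trans} to all transitive operators, with no growth condition.

\subsection{\sf Reproducing kernels}
By a \emph{space} we mean a Hilbert space $\cH$ of holomorphic functions $\D\to\C^n$, with a reproducing kernel $K$ such that $K(z,z)>0$, on which the operator $M$ of multiplication by $z$ is bounded. The members of $\Bn$ are, up to unitary equivalence, the operators $M^*$ on the spaces with the \emph{division property}: $f\in\cH$, $w\in\D$ and $f(w)=0$ imply $f/(z-w)\in\cH$ (cf.\ \cite{CD,KM}). A \emph{change of trivialization} replaces $\cH$ by $F\cH$, with the transported norm, where $F:\D\to\mathrm{GL}_n(\C)$ is holomorphic.

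Sets of holomorphic functions carry the topology of locally uniform convergence. We put $\|f\|=\infty$ for holomorphic $f\notin\cH$; the norm is then lower semicontinuous. Integrals over $\T=\mathbb R/2\pi\mathbb Z$ use normalized Haar measure. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constant factors.

\subsection{\sf Symmetries}
A \emph{symmetry of $\cH$ over} $g\in G_0$ is a bounded invertible operator of the form
$$(Xf)(z)=J(z)f(g^{-1}z),\qquad J:\D\to \mathrm{GL}_n(\C)\ \text{holomorphic}.$$
We call $\cH$ \emph{weakly homogeneous} if it has a symmetry over every $g$. When $M^*\in\Bn$, the symmetries over $g$ are exactly the invertible $X$ with $MX=Xg(M)$, since such an $X^*$ permutes the eigenspaces of $M^*$ (cf.\ \cite[Section 2]{G}). So in that case the two notions of weak homogeneity agree.

The bounds $\|X^{\pm1}\|\le C$ are equivalent to
\begin{equation}\label{ker}
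C^{-2}K(z,w)\le J(z)K(g^{-1}z,g^{-1}w)J(w)^*\le C^2K(z,w)
\end{equation}
in the order of positive kernels. By Montel's theorem, the pairs $(g,J)$ satisfying \eqref{ker}, with $g$ in a given compact set, form a compact set.

Let $\cH$ be weakly homogeneous. By Baire's theorem one constant $C$ serves for an arc of rotations. Finitely many translates of the arc cover the circle, so one constant serves for all rotations. A continuous surjection of compact metric spaces has a Borel section. We can therefore fix a Borel family of symmetries
\begin{equation}\label{X}
(X_\theta f)(z)=J_\theta(z)f(e^{i\theta}z),\qquad \sup_{\theta\in\T}\|X_\theta^{\pm1}\|<\infty .
\end{equation}

\subsection{\sf Weighted shifts}\label{shifts}
For any sequence $W=(W_k)_{k\ge0}$ of positive definite matrices, $\bA_W$ denotes the Hilbert space of power series with the norm in \eqref{reg}. We write $W_k(v)=\langle W_kv,v\rangle$. The sequence is \emph{regular} if it satisfies the inequalities in \eqref{reg}. Then, for some $N$,
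\begin{equation}\label{poly}
W_j\lesssim\Big(\frac{k+1}{j+1}\Big)^NW_k\qquad(j\le k).
\end{equation}
Two sequences are \emph{equivalent} if $W'_k\asymp A^*W_kA$ for a fixed invertible matrix $A$. The corresponding operators $M$ are then similar.

To $T=M^*\in\Bn$ we attach the sequence
$$W_k^T(v)=\min\{\|f\|^2: f(z)=vz^k+O(z^{k+1})\}.$$
This is the squared norm of $M^k\cH/M^{k+1}\cH$, transported to $\cH/M\cH=\C^n$ by $M^k$. Hence similar operators have equivalent sequences. For $\bA_W$ the construction returns $W$.

\section{The action of the rotation group}
In this Section $\cH$ is any weakly homogeneous space. We correct the family \eqref{X} so that it becomes a representation of $\T$ on the holomorphic functions. The corrections need not yet be bounded on $\cH$.

\subsection{\sf The algebra of multipliers}
Let $\fA$ be the algebra of matrix functions that multiply $\cH$ into itself, with the operator norm. Let $B$ be the closed convex hull of the functions $\varphi a$, where $a\in\fA$, $\|a\|\le1$, and $\varphi$ is a scalar polynomial with $|\varphi|\le1$ on $\D$.

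For $b\in B$, the matrix $b(z)$ is a contraction for the inner product given by $K(z,z)^{-1}$. So $B$ is compact and $|\tr b|\le n$. Also $BB\subseteq B$, the set $B$ contains the unit ball of $H^\infty$, and $XBX^{-1}\subseteq\|X\|\|X^{-1}\|B$ for every symmetry $X$. A set is \emph{$B$-bounded} if it lies in a multiple of $B$. Averages of Borel functions with values in $B$ lie in $B$.

Put $\fA_z=\{a(z):a\in\fA\}$. Its radical $\fN_z$ is the kernel of the form $\tr(aa')$, and $\fN_z^n=0$.

\begin{Lemma}\label{structure}
There are an algebra $\fS=\bigoplus_iM_{d_i}(\C)$, homomorphisms $\sigma_z:\fA_z\to\fS$ with kernel $\fN_z$, and linear maps $\ell_z:\fS\to\fA_z$ with $\sigma_z\ell_z=\mathrm{id}$, all holomorphic in $z$, with the following properties. Acting pointwise, $\sigma$ maps $B$ to a bounded subset of $H^\infty(\D,\fS)$, and $\ell$ maps bounded subsets of $H^\infty(\D,\fS)$ to $B$-bounded sets.
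\end{Lemma}

\begin{proof}
We have $(XaX^{-1})(z)=J(z)a(g^{-1}z)J(z)^{-1}$, so the algebras $\fA_z$ are all conjugate. The quotients $\fA_z/\fN_z$ therefore form a holomorphic vector bundle of algebras isomorphic to one semisimple algebra $\fS$. In a local frame, the structure constants give a holomorphic map into a single orbit of the general linear group. Hence the bundle is locally trivial as a bundle of algebras. Holomorphic principal bundles over the disc are trivial by Grauert's theorem. This gives a family $\sigma_z$.

We next conjugate each component $\sigma^i$ to make it bounded. Write $d=d_i$. The norm
$$|v|_z=\sup_{b\in B}|\sigma^i(b)(z)v|$$
on $\C^d$ is continuous in $z$, and each $\sigma^i(b)(z)$ is a contraction for it. Fix $r<1$. By John's theorem and approximation, on $|z|=r$ this norm is within a factor $2\sqrt d$ of the norm defined by a positive definite matrix trigonometric polynomial. By the matrix Fej\'er-Riesz theorem the latter is $F_r^*F_r$, where $F_r$ is holomorphic and invertible on $|z|\le r$. The maximum principle gives
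$$\|F_r\,\sigma^i(b)F_r^{-1}\|\le4d\qquad(|z|\le r,\ b\in B).$$
Divide $F_r$ by a $d$th root of its determinant. The values of $\sigma^i(B)$ span $M_d(\C)$ at every point, so $\|F_r\|\|F_r^{-1}\|$ is locally bounded, uniformly in $r$. Since $\det F_r=1$, so is $\|F_r\|$. Take a limit $F$ along a sequence $r\to1$ and replace $\sigma^i$ by $F\sigma^iF^{-1}$. Now $\sigma(B)$ is bounded.

We have $\tr=\tau\circ\sigma_z$ on $\fA_z$, where $\tau$ is a combination of the traces of the factors of $\fS$. Its coefficients are positive integers, so by continuity they do not depend on $z$. Choose $a_i\in\fA$ such that the $\sigma(a_i)(0)$ form a basis of $\fS$. Let $\Delta$ be the determinant and $(\Gamma_{ij})$ the adjugate of the matrix $(\tr a_ia_j)$. These are bounded functions, and $\Delta(0)\ne0$. Put $a_i^\theta=X_\theta a_iX_\theta^{-1}$, so that $\tr(a_i^\theta a_j^\theta)(z)=\tr(a_ia_j)(e^{i\theta}z)$. Define
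$$\ell_z(s)=\frac1{\Delta(0)}\int\sum_{i,j}\tau\big(s\,\sigma(a_i^\theta)(z)\big)\,\Gamma_{ij}(e^{i\theta}z)\,a_j^\theta(z)\,d\theta .$$
By Cramer's rule, $\sigma_z$ maps the integrand to $\Delta(e^{i\theta}z)s$, whose mean is $\Delta(0)s$. When $s$ ranges over a bounded subset of $H^\infty(\D,\fS)$, the integrands form a $B$-bounded set.
\end{proof}

If $s^{\pm1}$ range over a bounded set, then the $\ell(s)^{\pm1}$ are $B$-bounded. Indeed, $\ell(s)\ell(s^{-1})=1-\nu$ with $\nu^n=0$.

\subsection{\sf Lifting the rotations}
A Borel family $Y_\theta=b_\theta X_\theta$ is \emph{admissible} if the $b_\theta^{\pm1}$ are $B$-bounded. The last averaging step in the next proof is the one familiar from the stability of approximate representations (cf.\ \cite{K}).

\begin{Theorem}\label{lift}
After a change of trivialization, there is a diagonal matrix $\Lambda$ with non-negative integer entries such that the family
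$$(R_\theta f)(z)=e^{i\theta\Lambda}f(e^{i\theta}z)$$
is admissible.
\end{Theorem}

\begin{proof}
We first construct an admissible representation. Conjugation by $X_\theta$ induces automorphisms $\alpha_{\theta,z}$ of $\fS$, holomorphic in $z$, with
$$\sigma(X_\theta bX_\theta^{-1})(z)=\alpha_{\theta,z}\big(\sigma(b)(e^{i\theta}z)\big).$$
Taking $b=\ell(s)$ with $s$ constant shows that they are uniformly bounded. The permutation of the simple factors induced by $\alpha_{\theta,z}$ does not depend on $z$. It is multiplicative in $\theta$, because $X_\theta X_\phi X_{\theta+\phi}^{-1}$ is an invertible element of $\fA$. As $\T$ is divisible, the permutation is trivial.

Since $\D$ is simply connected, $\alpha_{\theta,z}$ is conjugation by a holomorphic function $s_\theta(z)$ having determinant $1$ in each factor. The $s_\theta^{\pm1}$ are uniformly bounded. There are finitely many choices for $s_\theta(0)$, and we make a Borel choice. Then $Y_\theta=\ell(s_\theta)^{-1}X_\theta$ is admissible, and
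$$\sigma(Y_\theta bY_\theta^{-1})(z)=\sigma(b)(e^{i\theta}z).$$

It follows that $\gamma_{\theta,\phi}=\sigma(Y_\theta Y_\phi Y_{\theta+\phi}^{-1})$ is central. By associativity,
$$\gamma_{\theta,\phi}(z)\,\gamma_{\theta+\phi,\psi}(z)=\gamma_{\phi,\psi}(e^{i\theta}z)\,\gamma_{\theta,\phi+\psi}(z).$$
In each factor write $\gamma_{\theta,\phi}=\omega_{\theta,\phi}\exp\kappa_{\theta,\phi}$, where $\omega_{\theta,\phi}$ is a unimodular constant and $\kappa_{\theta,\phi}(0)$ is real. Then $\omega$ is a Borel $2$-cocycle of the circle group. Every such cocycle is a coboundary \cite[Ch.~VII]{V}, that is, $\omega_{\theta,\phi}=\chi_\theta\chi_\phi/\chi_{\theta+\phi}$ with $\chi$ unimodular and Borel.

The functions $\kappa_{\theta,\phi}$ satisfy the additive cocycle identity. Their real parts are uniformly bounded, so they are locally uniformly bounded. With $\beta_\theta=\int\kappa_{\theta,\psi}\,d\psi$, integration of the identity gives
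$$\kappa_{\theta,\phi}(z)=\beta_\theta(z)+\beta_\phi(e^{i\theta}z)-\beta_{\theta+\phi}(z).$$
Replace $Y_\theta$ by $\ell(\chi_\theta e^{\beta_\theta})^{-1}Y_\theta$. The family remains admissible, and now $\gamma=1$.

Thus, with $j=1$, we have
$$Y_{\theta+\psi}Y_\psi^{-1}=(1+\nu_{\theta,\psi})Y_\theta,\qquad \nu_{\theta,\psi}(z)\in\fN_z^j .$$
Suppose this holds for some $j\ge1$. Put $\nu_\theta=\int \nu_{\theta,\psi}\,d\psi$ and $Y'_\theta=(1+\nu_\theta)Y_\theta$. This family is admissible, since $\nu_\theta^n=0$. Integrate over $\psi$ the identity
$$Y_{\theta+\phi+\psi}Y_\psi^{-1}=(1+\nu_{\theta,\phi+\psi})(1+Y_\theta \nu_{\phi,\psi}Y_\theta^{-1})Y_\theta Y_\phi .$$
Modulo functions with values in $\fN_z^{2j}$, the coefficient of $Y_\theta Y_\phi$ in $Y'_{\theta+\phi}$ is $1+\nu_\theta+Y_\theta \nu_\phi Y_\theta^{-1}$. The same is true of $Y'_\theta Y'_\phi$. So $Y'$ satisfies our supposition with $2j$ in place of $j$. After finitely many steps we obtain an admissible representation, say $(Y_\theta f)(z)=\tilde J_\theta(z)f(e^{i\theta}z)$.

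The map $\theta\mapsto\tilde J_\theta(0)$ is a Borel homomorphism, hence continuous. After a constant change of basis and multiplication of $Y_\theta$ by a character, it is $e^{i\theta\Lambda}$ with $\Lambda$ as stated. The operator $\int R_\theta^{-1}Y_\theta\,d\theta$ is multiplication by a holomorphic function $F$ with $F(0)=I$, and $FY_\phi=R_\phi F$. The zero set of $\det F$ is thus rotation invariant. It is also discrete and omits $0$, so it is empty. Therefore $F$ is the required change of trivialization.
\end{proof}

\section{Weakly homogeneous spaces with power bounded multiplication}
In this Section $\cH$ is weakly homogeneous and $\sup_k\|M^k\|<\infty$. We use the trivialization of Theorem \ref{lift}. Let $m$ be the largest entry of $\Lambda$, let $P_d$ be its eigenprojection for the value $d$ (possibly zero), and let $V_k=\ran\sum_{d\le k}P_d$.

\subsection{\sf Boundedness of the rotations}
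The elements of $B$ act boundedly on average, in the following sense.

\begin{Lemma}\label{rowcol}
Uniformly for $b\in B$, $f\in\cH$ and $(f_\alpha)\in L^2(\T,\cH)$,
$$\int\|bX_\alpha f\|^2d\alpha\lesssim\|f\|^2,\qquad
\Big\|\int X_\alpha^{-1}bf_\alpha\,d\alpha\Big\|^2\lesssim\int\|f_\alpha\|^2d\alpha ,$$
where the integral inside the norm is taken pointwise.
\end{Lemma}

\begin{proof}
By convexity, lower semicontinuity and Fatou's lemma, we may take $b=\varphi a$ as in the definition of $B$. Write $\varphi=\sum\varphi_kz^k$, so that $\sum|\varphi_k|^2\le1$. We have $bX_\alpha=aX_\alpha\varphi(e^{-i\alpha}M)$, and
$$\int\|\varphi(e^{-i\alpha}M)f\|^2d\alpha=\sum|\varphi_k|^2\|M^kf\|^2\lesssim\|f\|^2 .$$
For the second inequality, write
$$\int X_\alpha^{-1}bf_\alpha\,d\alpha=\sum_k\varphi_kM^k\int e^{-ik\alpha}X_\alpha^{-1}af_\alpha\,d\alpha$$
and apply the inequalities of Cauchy-Schwarz and Bessel.
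\end{proof}

\begin{Lemma}\label{monotone}
Let $W_k$ be positive definite forms on $\C^n$, indexed by an interval of integers, with $W_l\le CW_k$ for $l\ge k$. There is a decreasing sequence $W'_k\asymp W_k$, with constants depending only on $n$ and $C$.
\end{Lemma}

\begin{proof}
By a diagonal argument it is enough to treat finite intervals. We use induction on $n$, the case $n=0$ being empty. Cut the interval into consecutive pieces $I_j$ with left endpoints $k_j$, where $k_{j+1}$ is the first $k>k_j$ such that $W_k\le\frac12W_{k_j}$.

Let $e$ be the last point of $I_j$. There is a vector $v$ with $W_e(v)=1$ and $W_{k_j}(v)<2$. Put $\lambda(x)=\langle W_ex,v\rangle$ and $Q_k(x)=\min_tW_k(x+tv)$. For $k\in I_j$ we have $W_k(v)\le2C$ and $|\lambda|^2\le CW_k$. If $y=x+tv$ is the minimizer, then $t=\lambda(y)-\lambda(x)$, so
$$|t|^2\le2CQ_k(x)+2|\lambda(x)|^2.$$
Hence $W_k\asymp|\lambda|^2+Q_k$ on $I_j$. The induction hypothesis applies to the forms $Q_k$ on $\C^n/\C v$. We obtain a decreasing sequence $W_k^{(j)}\asymp W_k$ on $I_j$.

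Extend it by its first value to the left of $I_j$ and by $0$ to the right. The sum $W_k'=\sum_jW_k^{(j)}$ is decreasing. For $k\in I_j$,
$$W_k\lesssim W'_k\lesssim W_k+\sum_{i>j}W_{k_i}\le(1+2C)W_k.\qedhere$$
\end{proof}

\begin{Theorem}\label{graded}
There is a decreasing sequence $W$ such that multiplication by $z^\Lambda$ is an isomorphism of $\cH$ onto
$$\mathcal N=\Big\{\sum v_kz^k\in\bA_W: v_k\in V_k\Big\}.$$
\end{Theorem}

\begin{proof}
Write $R_\theta=X_\theta b_\theta$, where the $b_\theta^{\pm1}$ are $B$-bounded. Let $f\in\cH$. The first inequality of Lemma \ref{rowcol} gives $\int\|R_\theta X_\alpha f\|^2d\alpha\lesssim\|f\|^2$. The second gives the reverse inequality, because
$$f=\int X_\alpha^{-1}b_\theta^{-1}\big(X_\theta^{-1}R_\theta X_\alpha f\big)\,d\alpha .$$
Put $\|f\|_R^2=\int\|R_\theta f\|^2d\theta$ for any holomorphic $f$. Integrating over $\theta$, we find
\begin{equation}\label{embed}
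\|f\|^2\asymp\int\|X_\alpha f\|_R^2\,d\alpha\qquad(f\in\cH).
\end{equation}

Every holomorphic $f$ has an expansion $\sum z^{k-\Lambda}v_k$ with $v_k\in V_k$, and $R_\theta$ multiplies the $k$th term by $e^{ik\theta}$. Parseval's identity in $L^2(\T,\cH)$ gives
$$\|f\|_R^2=\sum_k\|z^{k-\Lambda}v_k\|^2,$$
with infinite values allowed. Let $V'_k=\{v\in V_k:z^{k-\Lambda}v\in\cH\}$; these spaces increase with $k$. By \eqref{embed}, the values $f(0)$ with $\|f\|_R<\infty$ fill $\C^n$. For such $f$ we have $v_k\in V_k'$ and $P_kv_k=P_kf(0)$. So $V_k=V_k'+V_{k-1}$, and $V'_k=V_k$ by induction.

We can now define $W_k(v)=\|z^{k-\Lambda}v\|^2$ for $k\ge m$, and $W_k=W_m$ for $k<m$. Since $M$ is power bounded, Lemma \ref{monotone} applies, and we replace $W$ by the decreasing sequence it provides. Then $\|f\|_R\asymp\|z^\Lambda f\|_{\bA_W}$, and $M$ is a contraction on $\bA_W$. Von Neumann's inequality gives $\|\varphi f\|_R\lesssim\|\varphi\|_\infty\|f\|_R$ for polynomials $\varphi$. As $X_\alpha(\varphi f)=\varphi(e^{i\alpha}z)X_\alpha f$, it follows from \eqref{embed} that
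$$\|\varphi f\|\lesssim\|\varphi\|_\infty\|f\|.$$
Thus $B$ is a bounded subset of $\fA$. Consequently the $R_\theta$ are uniformly bounded on $\cH$, and $\|f\|\asymp\|f\|_R$ for all holomorphic $f$.
\end{proof}

\subsection{\sf The doubling condition}
\begin{Proposition}\label{doubling}
The sequence $W$ of Theorem \ref{graded} is regular.
\end{Proposition}

\begin{proof}
Put $S(t)=\sum_ke^{-2kt}W_k^{-1}$ and $U(t)=\log\det S(t)$. By Theorem \ref{graded} the series converges for $t>0$, and
$$\log\det K(z,z)=U(t)+O(1)\qquad(|z|=e^{-t}\ge\tfrac12).$$
By the Cauchy-Binet formula, $\det S$ is a power series in $e^{-2t}$ with non-negative coefficients. So $U$ is convex.

Let $g(z)=(3z+2)/(2z+3)$ and $t_\theta=-\log|g(e^{-t+i\theta})|$. For small $t$, Jensen's formula gives $\int t_\theta\,d\theta=t$. Since $|g'(-1)|=5$, we also have $t_\theta\ge3t$ on a fixed arc. Apply \eqref{ker} to $g^{-1}$ on the diagonal, take $\log\det$, and average over $|z|=e^{-t}$. As $\log|\det J|$ is harmonic,
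$$\int\big(U(t_\theta)-U(t)-U'(t)(t_\theta-t)\big)\,d\theta=O(1).$$
The integrand is non-negative, and it is at least $t(U'(2t)-U'(t))$ on the arc. So $U'(2t)-U'(t)\lesssim1/t$. Summing over $t,2t,4t,\dots$ up to a fixed small value gives $-U'(t)\lesssim1/t$. Hence $U(t)-U(2t)$ is bounded. Because $S(2t)\le S(t)$, this bound on determinants yields $S(t)\le CS(2t)$ for small $t$.

Choose $c$ with $Ce^{-2c}\le\frac12$, and let $t=c/k$ with $k$ large. The sequence $W_k^{-1}$ increases, so
$$S(2t)\le(k+1)W_k^{-1}+e^{-2c}S(t)\le(k+1)W_k^{-1}+\tfrac12S(2t).$$
The terms with indices from $2k$ to $3k$ give $S(2t)\ge e^{-12c}(k+1)W_{2k}^{-1}$. Therefore $W_{2k}^{-1}\le2e^{12c}W_k^{-1}$.
\end{proof}

\section{Classification of the weakly homogeneous operators}

\begin{Theorem}\label{spaces}
If $W$ is regular, then $\bA_W$ is a weakly homogeneous space with the division property, and $M$ is a contraction similar to a subnormal operator. Conversely, let $\cH$ be a weakly homogeneous space on which $M$ is power bounded. After a change of trivialization, $\cH=\bA_W$ with equivalent norms, for some regular $W$.
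\end{Theorem}

\begin{proof}
Let $W$ be regular. By \eqref{poly}, $\bA_W$ is a space, and the powers of the operator $Lf=(f-f(0))/z$ grow at most polynomially. If $f(w)=0$, then $f/(z-w)=(1-wL)^{-1}Lf$ belongs to $\bA_W$.

Put $W_\infty=\lim W_k$ and $D_j=W_j-W_{j+1}\ge0$. For each $c>0$,
$$W_k\asymp W_\infty+\sum_{j\ge0}e^{-2ck/(j+1)}D_j .$$
Indeed, $W_\infty$ together with the terms $j\ge k$ is comparable to $W_k$. By \eqref{poly}, the terms with $2^{-i-1}k<j+1\le2^{-i}k$, $i\ge0$, contribute at most a constant times $2^{iN}e^{-c2^{i+1}}W_k$. So the squared norm of $\bA_W$ is equivalent to
$$\|W_\infty^{1/2}f\|_{H^2}^2+\sum_j\int\big|D_j^{1/2}f(e^{-c/(j+1)+i\theta})\big|^2d\theta .$$
For this norm $M$ is subnormal.

Given $g\in G_0$, choose $c$ so small that $e^{-c}>|g(0)|$ and that, for all $j$, $g$ maps the disc of radius $e^{-1/(j+1)}$ into the disc of radius $e^{-c/(j+1)}$. Let $u\ge0$ be subharmonic. Majorize it by its Poisson integral on the second disc and use Harnack's inequality. This bounds the mean of $u\circ g$ on the first circle by a constant, independent of $j$, times the mean of $u$ on the second. The same argument applies to the $H^2$ term. Hence $C_gf=f\circ g^{-1}$ is a symmetry of $\bA_W$ for every $g$.

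For the converse, take $W$ and $\mathcal N$ from Theorem \ref{graded}. By Proposition \ref{doubling}, $W$ is regular, and it remains to remove $\Lambda$. Consider the matrix algebra
$$\fD=\{A\in M_n(\C):A^*W_kA\lesssim W_k\}.$$
Choose $g$ with $g(0)\ne0$ and a symmetry $X$ of $\cH$ over $g$. The bounded operators
$$a=Xz^{m-\Lambda}C_g^{-1}:\bA_W\to\cH,\qquad b=C_gz^\Lambda X^{-1}:\cH\to\bA_W$$
are multiplications by holomorphic matrix functions, and $a(0)$, $b(0)$ are invertible. Write
$$z^\Lambda a(z)=\sum_{d\ge0}A_dz^d,\qquad b(z)z^{-\Lambda}=\sum_{d\le m}B_dz^{-d}.$$
Apply these functions to the monomials $vz^k$, $k\ge m$. Since $W_{k+d}\asymp W_k$ for fixed $d$, we find $A_d,B_d\in\fD$. Comparing coefficients gives, for $0\le d\le m$,
$$\ran A_d\subseteq V_d,\quad P_dA_d=P_da(0),\quad B_dV_{d-1}=0,\quad B_dP_d=b(0)P_d .$$
Therefore $Q=b(0)a(0)=\sum_{d=0}^mB_dA_d$ lies in $\fD$, and so does $Q^{-1}$.

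The matrix $E_d=A_dQ^{-1}B_d\in\fD$ maps into $V_d$, annihilates $V_{d-1}$, and induces the identity on $V_d/V_{d-1}$. Hence $\Lambda'=\sum_{d=0}^m dE_d$ acts as the scalar $d$ on $V_d/V_{d-1}$. It is diagonalizable, its eigenprojections lie in $\fD$, and $V_k$ is the sum of its eigenspaces with eigenvalue at most $k$. It follows that $z^{\Lambda'}$ maps $\bA_W$ isomorphically onto $\mathcal N$. The function $F=z^{-\Lambda'}z^\Lambda$ and its inverse are polynomials, because $\Lambda$ and $\Lambda'$ define the same flag. We have $F\cH=\bA_W$.
\end{proof}

Together with Section \ref{shifts}, this gives our main result.

\begin{Theorem}\label{main}
A power bounded operator $T\in\Bn$ is weakly homogeneous if and only if $T^*$ is similar to $M$ on $\bA_W$ for a regular sequence $W$. The map $T\mapsto W^T$ induces a bijection between the similarity classes of these operators and the equivalence classes containing a regular sequence.
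\end{Theorem}

The first consequence extends \cite[Corollary 4.1]{KM}, the answer to the Halmos question for homogeneous operators in $\Bn$.

\begin{Corollary}
A power bounded weakly homogeneous operator in $\Bn$ is similar to a contraction whose adjoint is subnormal.
\end{Corollary}

The second consequence needs no growth condition. That products of scalar kernels inherit symmetries was observed in \cite[Section 2]{G}.

\begin{Corollary}\label{twist}
Let $K$ be the kernel of any weakly homogeneous operator in $\Bn$. After a change of trivialization there is a regular $W$ such that, in the order of positive kernels,
$$\frac{K(z,w)}{1-z\bar w}\asymp\sum_kW_k^{-1}(z\bar w)^k .$$
In particular, the Hermitian structure of the bundle satisfies
$$K(z,z)^{-1}\asymp W_{\lfloor1/(1-|z|)\rfloor}.$$
\end{Corollary}

\begin{proof}
On the space with kernel $K/(1-z\bar w)$, the operator $M$ is a contraction. By the Schur product theorem, this kernel satisfies \eqref{ker} with $((g^{-1})')^{1/2}J$ in place of $J$. So Theorem \ref{spaces} applies. The last assertion follows by setting $w=z$ and using \eqref{poly}.
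\end{proof}

\section{Classification of the transitive operators}
We pass to the right half-plane by $s=(1-z)/(1+z)$, so that $M$ is multiplication by $2/(1+s)-1$. Let $P$ be the group of maps $s\mapsto as+ib$, with $a>0$ and $b$ real. For an $n\times n$ matrix $Z$ whose eigenvalues have positive real parts, let $\cH_Z$ consist of the functions
\begin{equation}\label{laplace}
f(s)=\int_0^\infty e^{-ts}t^Z\varphi(t)\,\frac{dt}t,\qquad \|f\|=\|\varphi\|_{L^2(dt/t)} .
\end{equation}
Its kernel at $(s,s')$ is $k_Z(s+\bar s')$, where $k_Z(x)=\int_0^\infty e^{-tx}t^Zt^{Z^*}dt/t$. Densities of this form also occur for operator fractional Brownian motion \cite{DP}. We write $T_Z$ for $M^*$ on $\cH_Z$.

\begin{Theorem}\label{trans}
Up to unitary equivalence, the transitive operators in $\Bn$ are exactly the operators $e^{i\theta}T_Z$. One may take $\tr Z$ real. The operator $T_Z$ is irreducible if and only if $Z$ has no non-trivial reducing subspace. In that case $T_Z$ determines the matrix $Z$ of real trace up to unitary conjugacy.
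\end{Theorem}

\begin{proof}
Division of \eqref{laplace} by $s+p$ replaces $\varphi$ by
\begin{equation}\label{conv}
\varphi_1(t)=\int_0^t t\,e^{-p(t-u)}(u/t)^Z\varphi(u)\,\frac{du}u .
\end{equation}
There are $\delta,N>0$ with $\|\rho^Z\|\lesssim\rho^\delta$ for $\rho\le1$ and $\|\rho^Z\|\lesssim\rho^N$ for $\rho\ge1$. If $\operatorname{Re}p>0$, the norm of the kernel in \eqref{conv} therefore has bounded integrals with respect to $du/u$ and $dt/t$. So the operator is bounded, by Schur's test. If $\operatorname{Re}p<0$ and $f(-p)=0$, we may replace $\int_0^t$ by $-\int_t^\infty$ for $t\ge1$. The same test applies, since then $u/t\le1+u-t$. Thus $M$ is bounded with spectrum in $\overline\D$, and the division property holds. The maps $f\mapsto a^Zf(as+ib)$ are unitary, so $T_Z$ is transitive.

Conversely, let $T=M^*$ be transitive, and let $\mathcal U$ be the group of unitary symmetries. By the compactness noted after \eqref{ker}, the map $\mathcal U\to G_0$ is proper. Its image is a closed transitive subgroup, so it has dimension at least two and contains the stabilizer of a boundary point. After a rotation this is $P$.

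The group $\mathcal U$ is locally compact and acts effectively by biholomorphic maps on $\D\times\C^n$. By the Bochner-Montgomery theorem it is a Lie group acting smoothly. Lift the generator of the dilations to an element $A$ of its Lie algebra. The kernel of $\mathcal U\to G_0$ is compact, so $\operatorname{ad}A$ has imaginary spectrum on the Lie algebra of that kernel. The generator of the translations belongs to a non-zero real eigenvalue, and therefore lifts to an eigenvector of $\operatorname{ad}A$. As $P$ is simply connected, it lifts to a smooth group of unitary symmetries.

Let the translations act by $J_b(s)f(s+ib)$, and put $iH=\partial_bJ_b|_{b=0}$. Take an invertible solution of $F'=FH$. Then $J_b(s)=F(s)^{-1}F(s+ib)$, since both sides solve the same differential equation in $b$. In the trivialization given by $F$, we have $J_b=I$. The commutation relations of $P$ now force the multipliers of the dilations to be constant, so they equal $a^Z$ for some matrix $Z$. Hence the kernel has the form $k(s+\bar s')$, with $a^Zk(ax)a^{Z^*}=k(x)$.

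By Widder's theorem, $k(x)=\int_{\mathbb R}e^{-tx}d\mu(t)$ for a unique positive matrix measure $\mu$. Its support is in $[0,\infty)$, because $k$ grows at most polynomially at infinity. The scaling law gives $d\mu=t^ZQt^{Z^*}dt/t$ on $(0,\infty)$, with $Q\ge0$. The space thus consists of the sums of a constant $v\in\ran\mu(\{0\})$ and a function \eqref{laplace} with $\varphi$ valued in $V=\ran Q$.

Now use invariance under division by $s+1$. In \eqref{conv}, take $\varphi(u)=ue^{-u}\xi$ on $[\alpha,\beta]$ and $0$ elsewhere, where $\xi\in V$. This gives $\int_\alpha^\beta(u/t)^Z\xi\,du\in V$ for $t>\beta$, whence $ZV\subseteq V$. The function $v/(s+1)$ corresponds to $te^{-t}t^{-Z}v$, so $v\in V$. All functions in the space therefore take values in $V$, and $V=\C^n$. A constant change of basis makes $Q=I$. Convergence of the integral at $0$ forces the eigenvalues of $Z$ into the right half-plane. Letting $a\to0$ in $\mu(\{0\})=a^Z\mu(\{0\})a^{Z^*}$ shows that the atom vanishes. So the space is $\cH_Z$. Since $\cH_{Z+ic}=\cH_Z$ for real $c$, the trace can be made real.

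Next let $F:\cH_Z\to\cH_{Z'}$ be a unitary multiplier. The identity between the kernels shows that $F^{\pm1}$ grow at most polynomially on $\operatorname{Re}s\ge1$. By the Paley-Wiener-Schwartz theorem, $\varphi$ in \eqref{laplace} vanishes on $(0,x)$ exactly when $e^{xs}f(s)$ has polynomial growth there. So $F$ intertwines the spectral projections of the translation groups. It therefore commutes with translations and is constant. Then $Ft^Zt^{Z^*}F^*=t^{Z'}t^{Z'^*}$, and $t=1$ shows that $F$ is a unitary matrix.

In particular, the commutant $\mathcal W$ of $\{T_Z,T_Z^*\}$ is a $*$-algebra of constant matrices. Conjugation by $a^Z$ is a continuous group of $*$-automorphisms of $\mathcal W$. So $\operatorname{ad}Z=\operatorname{ad}S$ on $\mathcal W$ for some skew-adjoint $S\in\mathcal W$. If $\mathcal W\ne\C I$, it contains a non-trivial projection commuting with $S$, and hence with $Z$. Conversely, a projection commuting with $Z$ reduces $T_Z$.

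Finally, if $T_Z$ is irreducible and $F$ is as above, the unitary multiplier $F^{-1}a^{Z'}Fa^{-Z}$ of $\cH_Z$ is a scalar. Thus $F^{-1}Z'F=Z+ic$ with $c$ real, and $c=0$ when both traces are real.
\end{proof}

\section{Examples}

\subsection{\sf Homogeneous operators}
By \cite[Theorem 4.2]{KM} and its proof, the operator of Theorem \ref{main} is similar to a homogeneous one exactly when $W$ is equivalent to $\operatorname{diag}\big((k+1)^{1-2\lambda_j}\big)$ with $\lambda_j\ge\frac12$. Every homogeneous operator in $\Bn$, power bounded or not, occurs in Theorem \ref{trans}. The irreducible $T_Z$ depend on $n^2$ real parameters. For $n=2$ this gives four parameters, against two for the homogeneous operators.

\subsection{\sf Operators with scalar commutant}
Let $H(x)$, $x\ge0$, be a piecewise smooth path of positive definite matrices with $-H\le H'\le H$. Then $W_k=(k+1)^{-1}H(\log(k+1))$ is regular. Let the path visit every matrix $I+jvv^*$, where $j\in\mathbb N$ and $v$ runs through a countable dense set of unit vectors. An element of $\fD$ must preserve each $v^\perp$, so $\fD=\C I$.

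As in the proof of Theorem \ref{spaces}, the Taylor coefficients of any multiplier lie in $\fD$. Hence the commutant of $M$ is $H^\infty\cdot I$. In every rank, then, there are weakly homogeneous contractions whose commutant contains neither a non-trivial idempotent nor a non-zero nilpotent.

\subsection{\sf The growth condition}
The last example is a weighted version of the rank two flag operators considered in \cite{G,JY}.

\begin{Proposition}\label{sharp}
Let $1\le\rho_k\to\infty$. There is a weakly homogeneous $T\in\mathrm B_2(\D)$ with $\|T^k\|\le1+\rho_k$ such that $T^*$ is not similar to $M$ on $\bA_W$ for any positive definite sequence $W$, regular or not.
\end{Proposition}

\begin{proof}
We may assume that $\rho_k$ increases. Put $\omega_0=1$ and
$$\omega_{k+1}^2=\min\Big(\rho_{k+1}^2,\ \frac{k+2}{k+1}\,\omega_k^2\Big).$$
Then $\omega_k$ increases to infinity, and the scalar sequence $\beta_k=\omega_k^2/(k+1)^2$ is regular and tends to $0$. Let $\cH$ consist of the pairs $(f_0,f_1)$ for which
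$$\|(f_0,f_1)\|^2=\|f_0\|_{H^2}^2+\|p\|_{\bA_\beta}^2<\infty,\qquad p=f_1-f_0' .$$
In the coordinates $(f_0,p)$ we have
$$M^k(f_0,p)=(z^kf_0,\ z^kp-kz^{k-1}f_0),$$
so $\|M^k\|\le1+\omega_k$. If $f_0(w)=f_1(w)=0$, division by $z-w$ gives the coordinates $\big(h,(p+h)/(z-w)\big)$, where $h=f_0/(z-w)$. Thus $T=M^*\in\mathrm B_2(\D)$. The map $(f_0,f_1)\mapsto(f_0\circ g,\ g'\cdot f_1\circ g)$ sends $p$ to $g'\cdot p\circ g$, and is a symmetry by Theorem \ref{spaces}. So $T$ is weakly homogeneous.

Minimizing over the coefficient $c$ of $z^{k+1}$ in $f_0$, we obtain for $k\ge1$
\begin{align*}
W_k^T(a,b)&=(1+k^2\beta_{k-1})|a|^2+\min_c\big(|c|^2+\beta_k|b-(k+1)c|^2\big)\\
&\asymp\omega_k^2|a|^2+(k+1)^{-2}|b|^2 .
\end{align*}
Suppose $T^*$ were similar to $M$ on some $\bA_W$. By Section \ref{shifts}, we could take $W_k=\operatorname{diag}(\omega_k^2,(k+1)^{-2})$. A similarity preserves the subspace $\{f:\|M^kf\|\to0\}$. In $\cH$ this subspace is $\bA_\beta$, and in $\bA_W$ it is the second summand. Applying Section \ref{shifts} again gives $\beta_k\asymp(k+1)^{-2}$, which contradicts $\omega_k\to\infty$.
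\end{proof}

\end{document}
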